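\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\RD}{\mathcal{RD}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bi}{\mathbf{i}}
\allowdisplaybreaks

\title{An Order-Optimal Enlargement of the Coset Code Region\\ for Multiple Descriptions Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
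\maketitle

\begin{abstract}
We study multiple descriptions (MD) source coding with $l$ descriptions, finite alphabets and arbitrary distortion measures. The largest known single-letter achievable rate-distortion (RD) regions are based on coset codes and quasi linear codes. In the first part of the paper we give a larger region. Each codeword symbol serves $n$ source letters, and the covering bounds involve two coupled copies of the auxiliary random variable. The case $n=1$ contains the earlier regions. The closure of the union over $n$ is the optimal RD region, although we give no cardinality bounds. In the second part we determine the size of the improvement. It is strict for every $l\geq 2$. There are problems on which the new region lowers the sum-rate by a factor $\Omega(l/\log\log l)$, even if the earlier schemes may be applied to blocks of any fixed length. Conversely, unstructured single-letter coding attains every achievable rate vector up to a factor $O(l/\log\log l)$. Hence no scheme can improve on the coset code region by a larger order. If the decoders receive at most $k$ descriptions, with $k$ fixed, the largest gain in sum-rate is $\Theta(l^{1-2^{1-k}})$.
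\end{abstract}

\section{Introduction}

In the multiple descriptions (MD) problem, an encoder maps a memoryless source to $l$ messages, called descriptions. Every nonempty set of descriptions is available to a decoder with its own distortion measure. One asks which rates and distortions can be attained together.

For two descriptions, the classical inner bounds are those of El Gamal and Cover \cite{EGC} and of Zhang and Berger \cite{ZB}. They were extended to $l$ descriptions in \cite{VKG}. Random binning \cite{PPR}, erasure coding of layers \cite{TC} and combinatorial message sharing \cite{CMS} led to larger regions. Shirani and Pradhan \cite{SP} unified the layered random coding schemes in their Sperner Set Coding (SSC) region. They then enlarged it with nested coset codes, whose sums can be decoded at low rate. Shirani, Heidari and Pradhan \cite{QLC} obtained a further gain from quasi linear codes. These gains were established on particular examples with three or four descriptions. Recently Brolin, Chen and Liu \cite{BCL} showed that the Zhang--Berger region is not tight. Their two-letter construction gains about $10^{-6}$ nats on a ternary source. These works do not determine how far the structured regions can be from the optimal one.

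In this paper we enlarge the structured regions and find the order of the largest possible gain. We draw one random code over a finite abelian group and use each codeword for $n$ blocks of the source. The resulting region $\RD_n$ is described by one source letter and two copies of one auxiliary variable (Theorem \ref{thm:ach}). The SSC, coset and quasi linear schemes are instances of $n=1$. As $n$ grows, the regions exhaust the optimal region (Theorem \ref{thm:complete}). This converse is soft: it stores a block code in the auxiliary variable, much as Li \cite{Li} encodes operational definitions in first-order formulas. It does not give an algorithm for computing the optimal region.

The main work lies in the comparison between the regions. Fix $b\geq1$. We construct problems on which the new region beats $\RD_b$, and in particular all the earlier regions, by a factor
\[
\Omega\!\left(\frac{l}{\log\log l}\right)
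\]
in sum-rate, with a constant that does not depend on $b$ (Theorem \ref{thm:gain}). The bound holds for all groups and all auxiliary alphabets. We also prove that no scheme beats unstructured single-letter coding by more than $O(l/\log\log l)$, on any problem (Theorem \ref{thm:limit}). The double logarithm comes from the two matching bounds $\Theta(l^{1-2^{1-k}})$ for decoders which receive at most $k$ descriptions.

Several tools are borrowed. The code ensemble combines quasi linear codes \cite{QLC} with codes over abelian groups \cite{KP}. We use Ahlswede's covering by permutations \cite{Ahl}. That large savings can come from sharing a combinatorial structure among many instances is known from zero-error communication \cite{AO}. Our example rests on the distinction between mutual information and common information \cite{GK}, and one counting step is an elementary form of the spread-family argument of \cite{ALWZ}.

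Section \ref{sec:not} fixes notation, and Section \ref{sec:pre} recalls the problem and the earlier schemes. Section \ref{sec:region} presents the new region. Section \ref{sec:gain} proves the lower bound on the gain, and Section \ref{sec:limit} proves the upper bound. Section \ref{sec:conc} lists what remains open. Proofs of the lemmas are in the appendices.

\section{Definitions and Notation}\label{sec:not}

All alphabets are finite and logarithms are in base two. We write $[1,m]=\{1,\dots,m\}$ and $\sL=[1,l]$. The letters $\sM,\sN$ denote nonempty subsets of $\sL$. For a rate vector $R$, we put $R_\sN=\sum_{i\in\sN}R_i$, so that $R_\sL$ is the sum-rate. For random variables $U_a$, we write $U_\sA=(U_a)_{a\in\sA}$. We use the standard bounds on type classes \cite{CK}.

If $V$ takes values in a finite abelian group $\sG$ and $\Lambda$ is a subgroup, then $V_\Lambda$ denotes $V\bmod\Lambda$. The pair $(V_\Lambda,V_{\Lambda'})$ is equivalent to $V_{\Lambda\cap\Lambda'}$, and $V_{\Lambda+\Lambda'}$ is a function of each of its entries. Therefore
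\begin{equation}\label{eq:sub}
H(V_\Lambda)+H(V_{\Lambda'})-H(V_{\Lambda\cap\Lambda'})-H(V_{\Lambda+\Lambda'})
=I(V_\Lambda;V_{\Lambda'}|V_{\Lambda+\Lambda'}).
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{Problem Statement}

A problem consists of a distribution $P_X$ on $\sX$ and distortion measures $d_\sN:\sX\times\hat\sX_\sN\to[0,\infty)$. A code of length $n$ has encoders $e_i:\sX^n\to[1,\Theta_i]$, $i\in\sL$. Decoder $\sN$ maps $(e_i)_{i\in\sN}$ to $\hat\sX_\sN^n$.

\begin{Definition}
The vector $(R,D)=(R_i,D_\sN)_{i,\sN}$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some code has $\frac1n\log\Theta_i\leq R_i+\epsilon$ for all $i$, and expected per-letter distortion at most $D_\sN+\epsilon$ at every decoder $\sN$. The set of achievable vectors is $\RD^*$. A problem has \emph{order $k$} if $d_\sN\equiv0$ whenever $|\sN|>k$.
\end{Definition}

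\subsection{Prior Works}

The SSC scheme \cite{SP} has independent codebooks for a collection of layers $U_a$. Decoder $\sN$ recovers the layers in a set $\sA_\sN$, which increases with $\sN$. Let $r_a$ be the rate of codebook $a$, let $c_a=H(U_a)-r_a$, and let description $i$ carry a bin index of layer $a$ at rate $\rho_{i,a}$. The covering and packing bounds are
\begin{align}
\sum_{a\in\sA}c_a&\leq H(U_\sA|X)&&\text{for all }\sA,\label{eq:ssc1}\\
H(U_{\sA_\sN}|U_\sA)&\leq\sum_{a\in\sA_\sN\setminus\sA}\Big(c_a+\sum_{i\in\sN}\rho_{i,a}\Big)&&\text{for all }\sN\text{ and }\sA\subseteq\sA_\sN,\label{eq:ssc2}
\end{align}
and $R_i=\sum_a\rho_{i,a}$. In \cite{SP}, \eqref{eq:ssc2} is listed only for sets $\sA$ containing every layer decoded from a proper subset of $\sN$. The other cases follow by the chain rule from the bounds of those subsets.

The coset code region \cite[Theorem 7 of the arXiv version]{SP} adds layers over prime fields. Their generator matrices share rows, and a decoder may recover the sum of several codewords without recovering the summands. A quasi linear code \cite{QLC} restricts the vectors that multiply the generator matrices to be typical for given distributions.

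\section{An Achievable RD Region Using Repeated Codewords}\label{sec:region}

\subsection{Main Results}

\begin{Definition}
A \emph{configuration with reuse factor $n$} consists of the following.
\begin{enumerate}
\item A finite abelian group $\sG$ and random variables $(T,X,V)$. Here $X\sim P_X$, $V\in\sG$, and $T$ is uniform on $[1,n]$, independent of $V$, and independent of $X$.
\item Finitely many random variables $Y_j$ on $\sG$, with weights $\kappa_j\geq0$.
\item Subgroups $\Lambda_\sN$, with $\Lambda_\sM\subseteq\Lambda_\sN$ whenever $\sN\subseteq\sM$, and maps $g_\sN:(\sG/\Lambda_\sN)\times[1,n]\to\hat\sX_\sN$.
\end{enumerate}
For a subgroup $\Lambda$, put
\[
c(\Lambda)=\log|\sG/\Lambda|-\sum_j\kappa_jH(Y_{j,\Lambda}),\qquad \delta(\Lambda)=H(V_\Lambda)-c(\Lambda).
\]
A \emph{coupling} is an extension $(T,X,V,V')$ in which $(T,X,V')$ is distributed as $(T,X,V)$ and $T$ is independent of $(V,V')$. Its \emph{overlap} is
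\[
\omega=2I(X;V|T)-I(X;V,V'|T).
\]
\end{Definition}

\begin{Definition}\label{def:region}
A configuration \emph{supports} $(R,D)$ if there are numbers $\gamma\geq0$ and $\rho_{i,\Lambda}\geq0$ such that
\begin{align}
&c(\Lambda)+n\omega-I(V;V')\leq\gamma&&\text{for all $\Lambda$ and all couplings with $V'_\Lambda=V_\Lambda$},\label{eq:cov}\\
&\delta(\Lambda_\sN)-\delta(\Lambda)\leq\sum_{i\in\sN}\ \sum_{\Lambda'\supseteq\Lambda_\sN,\ \Lambda'\not\supseteq\Lambda}\rho_{i,\Lambda'}&&\text{for all $\sN$ and all $\Lambda\supseteq\Lambda_\sN$},\label{eq:pack}\\
&nR_i\geq\gamma+\sum_\Lambda\rho_{i,\Lambda},&&D_\sN\geq\E\, d_\sN\big(X,g_\sN(V_{\Lambda_\sN},T)\big).\label{eq:rate}
\end{align}
The region $\RD_n$ is the closed convex hull of the vectors supported by configurations with reuse factor at most $n$.
\end{Definition}

\begin{Theorem}\label{thm:ach}
For every $n$, all vectors in $\RD_n$ are achievable.
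\end{Theorem}

\begin{proof}
Since $\RD^*$ is closed and convex, it is enough to treat one configuration. Fix $\epsilon>0$ and let $m\to\infty$. The source block is $\mathbf x=(x_1,\dots,x_n)$ with $x_t\in\sX^m$. Choose joint types $P_t$ of length $m$ which converge to $P_{V,X|T=t}$ and have a common $V$-marginal. Let $\mathcal T$ be the product of the type classes of their $X$-marginals.

\medskip\noindent\textbf{Codebook Generation:} Let $k_j=\lfloor\kappa_jm\rfloor$ and $k=\sum_jk_j$. A message is a vector $y\in\sG^k$ whose $j$th segment has length $k_j$ and a prescribed type converging to $P_{Y_j}$. Its codeword is $v(y)=yG+B$. Here $G$ is a uniform $k\times m$ matrix over $\mathbb Z_{|\sG|}$ and $B$ is an independent uniform vector in $\sG^m$. For each $i$ and $\Lambda$, give every value of $y\bmod\Lambda$ an independent uniform bin index of rate $\rho_{i,\Lambda}+\epsilon$. We say that $y$ \emph{matches} $\mathbf x$ if $(v(y),x_t)$ has type $P_t$ for every $t$. Thus one codeword is used $n$ times.

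\medskip\noindent\textbf{Decoding:} Description $i$ carries the bin indices with first subscript $i$. Decoder $\sN$ uses the received indices for the subgroups $\Lambda'\supseteq\Lambda_\sN$. It looks for the unique value of $y\bmod\Lambda_\sN$ that agrees with them and for which $v(y)\bmod\Lambda_\sN$ has the prescribed type. It reconstructs $x_t$ by applying $g_\sN(\cdot,t)$ letter by letter. A message is \emph{decodable} if every decoder succeeds when it is sent.

\begin{Lemma}\label{lem:cover}
For some choice of $G$, $B$ and the bins, a fraction at least $2^{-m\gamma-o(m)}$ of the blocks in $\mathcal T$ is matched by a decodable message.
\end{Lemma}

The proof is in Appendix \ref{ap:cover}.

\medskip\noindent\textbf{Encoding:} Permuting the coordinates of each $x_t$ separately is a transitive action on $\mathcal T$. If a subset of $\mathcal T$ has density $\pi$, then $\lceil(1+\ln|\mathcal T|)/\pi\rceil$ random translates of it cover $\mathcal T$ with positive probability, by the union bound \cite{Ahl}. So $2^{m\gamma+o(m)}$ permutations suffice to move any block of $\mathcal T$ into the set of Lemma \ref{lem:cover}.

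With probability tending to one, the source block can be brought into $\mathcal T$ by changing $o(m)$ letters. The encoder does this, applies a suitable permutation, and finds a decodable matching message. Every description carries the index of the permutation in addition to its bin indices. The decoders undo the permutation. Letting $m\to\infty$ and then $\epsilon\to0$ gives the rates and distortions in \eqref{eq:rate}.
\end{proof}

\subsection{The Earlier Regions}\label{sec:earlier}

For $n=1$ we have $\omega-I(V;V')=-I(V;V'|X)$. Under $V'_\Lambda=V_\Lambda$, the least value of $I(V;V'|X)$ is $H(V_\Lambda|X)$. With $\gamma=0$, the covering bounds \eqref{eq:cov} therefore become
\begin{equation}\label{eq:cov1}
c(\Lambda)\leq H(V_\Lambda|X)\qquad\text{for all }\Lambda.
\end{equation}

\noindent\textbf{Unstructured layers.} Embed the alphabet of $U_a$ in $\mathbb Z_{p_a}$, for distinct large primes $p_a$. Let $\sG=\bigoplus_a\mathbb Z_{p_a}$ and $V=(U_a)_a$. Let $Y_a$ be uniform on the $a$th summand, with weight $1-c_a/\log p_a$. Every subgroup is a sum of summands. So the quotients $V_\Lambda$ are exactly the tuples $U_\sA$, and $c(\Lambda)=\sum_{a\in\sA}c_a$. If only single layers are binned, \eqref{eq:cov1} and \eqref{eq:pack} are \eqref{eq:ssc1} and \eqref{eq:ssc2}. We call such configurations \emph{layered}, whatever their reuse factor.

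\medskip\noindent\textbf{Structured layers.} Let $V\in\mathbb F_q^s$ list the structured auxiliaries. A block of generator rows shared by the codes in $\sJ\subseteq[1,s]$ corresponds to a variable $Y_j$ uniform on $\mathbb F_q^\sJ$. Its weight is the rate of the block divided by $\log q$. A linear combination of the auxiliaries is a quotient $V_\Lambda$. Several summations, and any unstructured layers, are combined by direct sums. Quasi linear codes correspond to variables $Y_j$ with independent, possibly nonuniform, coordinates. For two structured auxiliaries, \eqref{eq:cov1} gives the covering bounds derived in \cite{SP} and \cite{QLC}.

Subgroups that are not generated by differences of messages impose nothing new. Indeed, let $\Lambda^0\subseteq\Lambda$ be generated by those differences of two support points of a $Y_j$ which lie in $\Lambda$. Then $Y_{j,\Lambda^0}$ and $Y_{j,\Lambda}$ are equivalent, while $V_{\Lambda^0}$ takes at most $|\Lambda/\Lambda^0|$ values given $V_\Lambda$. So \eqref{eq:cov1} for $\Lambda^0$ and \eqref{eq:pack} for $\Lambda^0+\Lambda_\sN$ imply the same bounds for $\Lambda$.

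\begin{Remark}
For sums of more than two codewords, \cite{SP} outlines the proofs and indexes its bounds by families of linear combinations. We understand these as the bounds of the ensemble, one for each subspace, which is what Theorem \ref{thm:ach} proves. Alternatively, one may let each combination contribute its own term $\log q-r$ to every family, linearly dependent or not. This gives \eqref{eq:ssc1} and \eqref{eq:ssc2} with one layer for each combination. On either reading the region lies in $\RD_1$. Throughout, a decoder is credited only with the bin indices that it receives.
\end{Remark}

\subsection{Completeness}

\begin{Theorem}\label{thm:complete}
For every problem, $\RD^*$ is the closure of $\bigcup_n\RD_n$.
\end{Theorem}

\begin{proof}
One inclusion is Theorem \ref{thm:ach}. For the other, take a code of length $n$. Use the layers $U_0=X^n$ and $U_i=e_i(X^n)$, $i\in\sL$, with all $c_a=0$. Let $T$ be independent of $X^n$, and let $X=X_T$.

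In any coupling, the $T$th source letters stored in $V$ and in $V'$ both equal $X$. Since $T$ is independent of $(V,V')$, this forces $V'=V$. Hence $n\omega=nH(X)=I(V;V')$, and \eqref{eq:cov} holds with $\gamma=0$. Let decoder $\sN$ recover $U_\sN$, and let description $i$ carry layer $i$ at rate $\log\Theta_i$. Then \eqref{eq:pack} holds. Taking for $g_\sN$ the $T$th output letter of the given decoder reproduces the rates and distortions of the code.
\end{proof}

\section{Improvements Due to Reuse}\label{sec:gain}

\subsection{Main Results}

For $2\leq k\leq l$, let $\beta(l,k)$ be the largest of the numbers
\[
\frac54,\qquad\frac{\sqrt l}{2},\qquad2^{-6k}\,l^{\,1-2^{1-k}},
\]
and, if $l\geq16$ and $k=2\lceil\log\log l\rceil$, also $2^{-26}\,l/k$. We have not optimized these constants.

\begin{Theorem}\label{thm:gain}
Let $2\leq k\leq l$, $b\geq1$ and $\beta'<\beta(l,k)$. There are a problem of order $k$, an integer $n$, and a vector $(R^*,0)\in\RD_n$ with $R^*_\sL>0$, such that
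\[
R_\sL\geq\beta'R^*_\sL\qquad\text{for every }(R,0)\in\RD_b.
\]
The vector $(R^*,0)$ is supported by a configuration in which $T$ is independent of $(X,V)$.
\end{Theorem}

With $b=1$, the theorem gives a strict improvement over the SSC, coset and quasi linear regions for every $l\geq2$. It gives a factor $\Omega(l/\log\log l)$ as $l$ grows. The improving configuration uses a single test channel. The proof has three stages. We construct the problem, reduce every solution in $\RD_b$ to a system of sets, and bound the size of such systems.

\subsection{Stage 1: The Example}

In an $l$-partite graph, a \emph{full clique} is a clique with one vertex in each part. We need a graph that has many full cliques but is sparse on all small vertex sets.

\begin{Lemma}\label{lem:graph}
Let $\epsilon\in(0,1)$ and $d=l+\lceil2l^2/\epsilon\rceil$. For every $\sigma$ and all large $q$, there is an $l$-partite graph with parts of size $q$ such that:
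\begin{enumerate}
\item it has at least $q^{l-\epsilon}$ full cliques;
\item every set $\sU$ of at most $\sigma$ vertices spans at most $d|\sU|$ edges.
\end{enumerate}
\end{Lemma}
\begin{proof}See Appendix \ref{ap:graph}.\end{proof}

\begin{Example}\label{ex}
Take such a graph with $q=2^{nK}$, for integers $n$ and $K$, and let $\sV$ be its vertex set. A source letter is a map $x:\sV\to\{0,1\}^K$. A vertex $u$ is \emph{marked} if $x(u)$ is the zero string. To generate $X$, choose a uniform full clique $V=(V_1,\dots,V_l)$, mark its vertices, and give all other vertices independent uniform strings.

For $|\sN|\leq k$, decoder $\sN$ outputs one vertex from each part $i\in\sN$. Its distortion is $0$ if these vertices are marked and pairwise adjacent, and $1$ otherwise. For $|\sN|>k$, put $d_\sN\equiv0$.
\end{Example}

A given clique is marked with probability about $2^{-lK}$. There are enough cliques for one of them to serve about $n$ letters at once. This explains the next lemma.

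\begin{Lemma}\label{lem:exach}
Fix $\epsilon$, $K$ and $\sigma$. For all large $n$, the source of Example \ref{ex} has $H(X)\geq K|\sV|-1$. Moreover, the vector with $R_i^*=(1+2\epsilon)K$ and $D=0$ is supported by a configuration with reuse factor $n$ in which $T$ is independent of $(X,V)$.
\end{Lemma}
\begin{proof}See Appendix \ref{ap:exach}.\end{proof}

\subsection{Stage 2: Reduction to Chain Systems}

The next lemma contains all that we use about $\RD_b$. Its last item says that what two decoders share beyond an explicit common component is bounded in terms of the rates alone.

\begin{Lemma}\label{lem:nec}
Let $(R,D)$ be a convex combination of vectors supported with reuse factors at most $b$. There are random variables $W_\sM$, jointly distributed with $X$, such that:
\begin{enumerate}
\item there are reconstructions $\hat X_\sN$ with $\E\,d_\sN(X,\hat X_\sN)\leq D_\sN$, and $\hat X_\sN$ is a function of $W_\sM$ whenever $\sN\subseteq\sM$;
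\item $I(X;W_\sM)\leq R_\sM$;
\item for all $\sM,\sM'$, some $Z$ is a function of $W_\sM$, is a function of $W_{\sM'}$, and satisfies
\[
I(W_\sM;W_{\sM'}|Z)\leq b(R_\sM+R_{\sM'}).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}See Appendix \ref{ap:nec}.\end{proof}

\begin{Remark}
The same three properties hold if $\RD_1$ is applied to blocks of $b$ source letters. Indeed, apply the lemma to the source $X^b$. Then adjoin an independent uniform position $J\in[1,b]$ to every $W_\sM$ and every $Z$, and take $X=X_J$. Item 2 follows from $I(X_J;W_\sM|J)\leq\frac1bI(X^b;W_\sM)$. Hence Theorem \ref{thm:gain} also holds for the $b$-letter extensions of all the earlier regions.
\end{Remark}

\begin{Definition}
A \emph{chain system of order $k$} consists of finite sets $\sF(\sM)$ of points, each point having a label in $\sL$, and of points $v(\sN,i)$ with label $i$, for $i\in\sN$ and $|\sN|\leq k$. Write $u\preceq v$ if every set $\sF(\sM)$ that contains $v$ also contains $u$. We require that:
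\begin{enumerate}
\item[(C1)] $v(\sN,i)\in\sF(\sM)$ whenever $\sN\subseteq\sM$;
\item[(C2)] for each $\sN$, any two of the points $v(\sN,i)$ are comparable under $\preceq$.
\end{enumerate}
A random chain system has \emph{cost} $\rho$ if there are numbers $r_i$, with average $\rho$, such that $\E|\sF(\sM)|\leq\sum_{i\in\sM}r_i$ for all $\sM$.
\end{Definition}

In our application, $\sF(\sM)$ is the set of marked vertices on a short list known to decoder $\sM$. Each of them costs about $K$ bits. Condition (C2) is forced by the sparsity of the graph and item 3 of Lemma \ref{lem:nec}.

\begin{Lemma}\label{lem:red}
Given $l,k,b$ and $\epsilon$, one can choose $K$ and $\sigma$ so that the following holds in Example \ref{ex} for all large $n$. If $(R,0)\in\RD_b$ and $R_\sL<l^2K$, then there is a random chain system of order $k$ and cost $(1+\epsilon)R_\sL/(lK)+\epsilon$.
\end{Lemma}
\begin{proof}See Appendix \ref{ap:red}.\end{proof}

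\subsection{Stage 3: The Cost of a Chain System}

\begin{Lemma}\label{lem:chain}
A random chain system of order $k$ has cost at least $\beta(l,k)$.
\end{Lemma}
\begin{proof}See Appendix \ref{ap:chain}.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Fix $\epsilon$. Choose $K$ and $\sigma$ by Lemma \ref{lem:red}, and then choose $n$ large. Let $(R,0)\in\RD_b$ and $\beta=\beta(l,k)$. If $R_\sL<l^2K$, Lemmas \ref{lem:red} and \ref{lem:chain} give $R_\sL\geq lK(\beta-\epsilon)/(1+\epsilon)$. The same inequality holds if $R_\sL\geq l^2K$, because $\beta\leq l$. By Lemma \ref{lem:exach},
\[
\frac{R_\sL}{R^*_\sL}\geq\frac{\beta-\epsilon}{(1+\epsilon)(1+2\epsilon)}.
\]
This exceeds $\beta'$ for small $\epsilon$.
\end{proof}

\section{The Largest Possible Improvement}\label{sec:limit}

We now show that the orders in Theorem \ref{thm:gain} cannot be exceeded by any coding scheme. Let $\RD_{\rm lay}\subseteq\RD_1$ be the closure of the set of vectors obtained from the unstructured bounds \eqref{eq:ssc1} and \eqref{eq:ssc2}.

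\begin{Theorem}\label{thm:limit}
Let $(R,D)\in\RD^*$.
\begin{enumerate}
\item If the problem has order $k$, then some $(R',D)\in\RD_{\rm lay}$ has $R'_\sL\leq4k\,l^{\,1-2^{1-k}}R_\sL$.
\item For every problem, $(\alpha_lR,D)\in\RD_{\rm lay}$, where $\alpha_l$ depends only on $l$ and
\[
\alpha_l=(16+o(1))\frac{l}{\log\log l}.
\]
\end{enumerate}
\end{Theorem}

Thus, for each fixed $b$, the least factor by which $\RD_b$ approximates $\RD^*$ on all problems is $\Theta(l/\log\log l)$. For the sum-rate on problems of fixed order $k\geq 2$, it is $\Theta(l^{1-2^{1-k}})$. The same is true of the SSC, coset and quasi linear regions.

The proof arranges the descriptions of a given code in a superposition tree. Consider a finite rooted tree. Each non-root node $a$ has a set $\sB_a\subseteq\sL$ and \emph{shares} $s_{a,i}\geq0$. We say that $\sN$ \emph{reaches} $a$ if $\sum_{i\in\sN}s_{a',i}\geq1$ for every non-root node $a'$ on the path from the root to $a$, including $a$. The tree \emph{serves} $\sN$ if $\sN$ reaches a node such that the sets along its path cover $\sN$.

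\begin{Lemma}\label{lem:tree}
Let $(R,D)\in\RD^*$, and suppose that the tree serves every $\sN$ with $d_\sN\not\equiv0$. Then $(R',D)\in\RD_{\rm lay}$, where $R'_i=\sum_as_{a,i}R_{\sB_a}$.
\end{Lemma}
\begin{proof}See Appendix \ref{ap:tree}.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\textbf{Step 1: Block trees.} Let $\sA\subseteq\sL$, and let $t$ be a positive integer with $t^{2^{k-1}}\leq l$. For $j\leq k$, put $t_j=t^{2^{j-1}}$. Fix a partition of $\sA$ into $t_j$ blocks, possibly empty, each of size at most $2l/t_j$.

A node at depth $j$ is a sequence $(\sB_1,\dots,\sB_j)$ with one block from each of the first $j$ partitions. Its set is $\sB_j$. The members of $\sB_j$ have share one, and all others have share zero. The tree serves every $\sN\subseteq\sA$ with $|\sN|\leq k$: choose $\sB_j$ to contain the $j$th member of $\sN$. There are $t_1\cdots t_{j-1}=t_j/t$ nodes at depth $j-1$. Summing over the depths gives
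\begin{equation}\label{eq:block}
R'_i\leq\frac{2kl}{t}\max_{i'\in\sA}R_{i'}\quad(i\in\sA),\qquad R'_\sL\leq\frac{2kl}{t}R_\sA.
\end{equation}
Part 1 follows with $\sA=\sL$ and $t=\lfloor l^{2^{1-k}}\rfloor\geq\frac12l^{2^{1-k}}$.

\medskip\noindent\textbf{Step 2: All decoders.} For $l\geq3$, put
\[
k=\lceil\tfrac12\log\log l\rceil,\qquad t=\lfloor2^{\sqrt{\log l}}\rfloor,\qquad u=\lceil\log k\rceil.
\]
Then $t^{2^{k-1}}\leq l$. By closure we may assume that all $R_i>0$. Let $h_i=\lceil\log R_i\rceil$.

For each integer $h$ from $\min_ih_i-u$ to $\max_ih_i$, give the root a child $a_h$ with the set $\{i:h_i\leq h\}$. The share of $i$ in $a_h$ is $1$ if $h_i\geq h+u$, is $1/k$ if $h\leq h_i<h+u$, and is $0$ otherwise. Below $a_h$, attach the block tree of the window $\{i:h<h_i\leq h+u\}$.

Given $\sN$, let $h$ be the larger of $\max_{i\in\sN}h_i-u$ and the $k$th largest $h_i$ in $\sN$. The latter is omitted if $|\sN|<k$. Then $\sN$ reaches $a_h$, through one share equal to $1$ or through $k$ shares of at least $1/k$. Fewer than $k$ members of $\sN$ have $h_i>h$, and they all lie in the window. So the tree serves $\sN$.

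The set of $a_h$ has rate at most $l2^h$, and $2^{h_i}<2R_i$. Hence the nodes $a_h$ contribute to $R'_i$ at most
\[
\sum_{h\leq h_i-u}l2^h+\frac1k\sum_{h\leq h_i}l2^h\leq\frac{8l}{k}R_i.
\]
Description $i$ lies in at most $u\leq k$ windows. All rates in these windows are at most $2^uR_i\leq2kR_i$. By \eqref{eq:block}, the block trees contribute at most $4k^3(l/t)R_i$. So we may take $\alpha_l=8l/k+4k^3l/t$, which has the stated asymptotics. For $l=2$, a single node with set $\{1,2\}$ in one branch and suitable prefixes is not needed for the asymptotic claim, and we may run the same construction with $k=t=1$ and $u=0$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We gave an achievable region for the $l$-descriptions problem which contains the coset and quasi linear regions and whose closure is the optimal region. Its gain over the earlier regions can be of order $l/\log\log l$, and no larger order is possible. Two questions are not settled here. First, the characterization in Theorem \ref{thm:complete} has no bound on the group or on the reuse factor. Theorem \ref{thm:gain} shows that the reuse factor cannot be bounded in terms of $l$ alone, but our examples have very large source alphabets. Second, we have not determined the constants in the two asymptotic laws.

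\appendix

\section{Proofs for Section \ref{sec:region}}

\subsection{Proof of Lemma \ref{lem:cover}}\label{ap:cover}

Let $\mathbf x$ be uniform on $\mathcal T$ and independent of the code. The codeword $v(y)$ is uniform and independent of $G$. Suppose that the entries of $y'-y$ generate the subgroup $\Lambda$. Then $v(y')-v(y)$ is uniform on $\Lambda^m$, because each column of $G$ is mapped onto $\Lambda$ by a homomorphism. The event that $y$ matches depends only on $(v(y),\mathbf x)$. So it is independent of $G$ and the bins.

\medskip\noindent\textbf{Step 1: Covering.} Let $S$ be the number of matching messages. Its mean $\mu$ satisfies
\[
\frac1m\log\mu=\sum_j\kappa_jH(Y_j)+H(V)-\log|\sG|-nI(X;V|T)+o(1).
\]
Condition on $y$ matching and on $v(y)$. The blocks $x_t$ are then independent and uniform on their conditional type classes.

For a given $\Lambda$, the number of messages $y'\equiv y\bmod\Lambda$ has exponent at most $\sum_j\kappa_jH(Y_j|Y_{j,\Lambda})$. Take $y'$ for which $y'-y$ generates $\Lambda$. Fix joint types of $(v(y),v(y'),x_t)$, $t\in[1,n]$, under which $y'$ also matches. They define a law of $(T,X,V,V')$ in which $T$ is independent of $(V,V')$ and $V_\Lambda=V'_\Lambda$. The probability of these types has exponent at most
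\[
H(V'|V)-\log|\Lambda|-nI(X;V'|V,T)+o(1).
\]
Adding the two exponents and subtracting $\frac1m\log\mu$ gives $c(\Lambda)+n\omega-I(V;V')+o(1)$. Every limit point of these laws is a coupling. By compactness and \eqref{eq:cov}, the last expression is at most $\gamma+o(1)$, uniformly. There are polynomially many types. Therefore $\E S^2\leq\mu^22^{m\gamma+o(m)}$.

\medskip\noindent\textbf{Step 2: Packing.} Again condition on $y$ matching. Consider a competitor $y'\not\equiv y\bmod\Lambda_\sN$ at decoder $\sN$. Let $\Lambda\supsetneq\Lambda_\sN$ be generated by $\Lambda_\sN$ and the entries of $y'-y$.

The number of values of $y'\bmod\Lambda_\sN$ with this $\Lambda$ has exponent at most $\sum_j\kappa_jH(Y_{j,\Lambda_\sN}|Y_{j,\Lambda})$. The word $v(y')\bmod\Lambda_\sN$ is uniform on a coset of $(\Lambda/\Lambda_\sN)^m$. The probability that it has the prescribed type has exponent at most $H(V_{\Lambda_\sN}|V_\Lambda)-\log|\Lambda/\Lambda_\sN|$. These two exponents add up to $\delta(\Lambda_\sN)-\delta(\Lambda)$.

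If $\Lambda'\supseteq\Lambda_\sN$ and $\Lambda'\not\supseteq\Lambda$, then $y'\not\equiv y\bmod\Lambda'$, so the corresponding bin indices are independent. The subgroup $\Lambda'=\Lambda_\sN$ is always of this kind. By \eqref{eq:pack}, the conditional probability that $y$ is not decodable is at most $2^{-m\epsilon+o(m)}$.

\medskip\noindent\textbf{Step 3: Choosing a code.} Let $S'\leq S$ count the decodable matching messages. For large $m$ we have $\E S'\geq\mu/2$. By the Cauchy--Schwarz inequality,
\[
P(S'>0)\geq\frac{(\E S')^2}{\E S^2}\geq2^{-m\gamma-o(m)}.
\]
Some realization of the code does at least as well as the average.\qed

\section{Proofs for Section \ref{sec:gain}}

\subsection{Proof of Lemma \ref{lem:graph}}\label{ap:graph}

Include each edge between different parts independently with probability $p=q^{-\epsilon/l^2}$. The expected number of full cliques is at least $q^{l-\epsilon/2}$.

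Condition on a particular full clique being present. If $j$ vertices span more than $dj$ edges, then at least $(d-l)j$ of these edges lie outside that clique. Since $p^{d-l}\leq q^{-2}$, the conditional probability that property 2 fails is at most
\[
\sum_{j=1}^{\sigma}(lq)^j\,2^{j^2}q^{-2j}.
\]
This is below $1/2$ for large $q$. So the expected number of full cliques, counted only when property 2 holds, is at least $q^{l-\epsilon/2}/2\geq q^{l-\epsilon}$.\qed

\subsection{Proof of Lemma \ref{lem:exach}}\label{ap:exach}

Let $\tilde V$ be an independent copy of $V$, and regard cliques as vertex sets. A vertex lies in at most $q^{l-1}$ full cliques, so $P(V\cap\tilde V\neq\emptyset)\leq lq^{\epsilon-1}$. For large $n$,
\[
\sum_xP_X(x)^2=2^{-K|\sV|}\,\E\,2^{K|V\cap\tilde V|}\leq2^{-K|\sV|}\big(1+2^{lK}lq^{\epsilon-1}\big)\leq2^{1-K|\sV|}.
\]
By Jensen's inequality, $H(X)\geq K|\sV|-1$.

Use the layers $V_1,\dots,V_l$ with all $c_a=0$, and take $T$ independent of $(X,V)$. Decoder $\sN$ recovers and outputs $(V_i)_{i\in\sN}$, which has zero distortion. Description $i$ carries layer $i$ at rate $nK$. Then \eqref{eq:pack} holds.

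Consider any coupling, and put $a=\E|V\cap V'|$. All vertices of $V\cup V'$ are marked. Hence
\begin{align*}
\omega&=H(X)-2H(X|V)+H(X|V,V',T)\\
&\leq K|\sV|-2K(|\sV|-l)+K(|\sV|-2l+a)=Ka.
\end{align*}
Fano's inequality, applied to each coordinate, gives $H(V|V')\leq l+nK(l-a)$. Since $H(V)\geq(l-\epsilon)nK$, we obtain
\[
I(V;V')\geq nKa-\epsilon nK-l.
\]
So \eqref{eq:cov} holds with $\gamma=\epsilon nK+l$. The rate in \eqref{eq:rate} is $(1+\epsilon)K+l/n$, which is at most $(1+2\epsilon)K$ for large $n$.\qed

\subsection{Proof of Lemma \ref{lem:nec}}\label{ap:nec}

Convex combinations are handled by adjoining an independent time-sharing variable to every $W_\sM$ and every $Z$. So consider one configuration, with reuse factor $n\leq b$. Put $W_\sM=(T,V_{\Lambda_\sM})$. Item 1 is immediate. Taking $\Lambda=\sG$ in \eqref{eq:pack} gives
\begin{equation}\label{eq:n1}
\delta(\Lambda_\sM)+\gamma\leq nR_\sM.
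\end{equation}
We claim that, for every subgroup $\Lambda$,
\begin{equation}\label{eq:n2}
\delta(\Lambda)+\gamma\geq nI(X;V_\Lambda|T).
\end{equation}
To see this, let $X_1,\dots,X_n$ be conditionally independent given $V$, with $X_t$ drawn from $P_{X|V,T=t}$. Let $V'$ be a conditionally independent copy of $V$ given $(X^n,V_\Lambda)$. Take $T$ independent of all these, and put $X=X_T$. This is a coupling with $V'_\Lambda=V_\Lambda$. We have
\begin{align*}
I(V;V')-H(V_\Lambda)&=I(V;V'|V_\Lambda)=I(V;X^n|V_\Lambda)-I(V;X^n|V')\\
&=H(X^n|V_\Lambda)-2H(X^n|V)+H(X^n|V,V')\\
&\leq n\big[H(X|V_\Lambda,T)-2H(X|V,T)+H(X|V,V',T)\big]\\
&=n\omega-nI(X;V_\Lambda|T).
\end{align*}
Substituting this in \eqref{eq:cov} proves \eqref{eq:n2}. Item 2 follows from \eqref{eq:n1} and \eqref{eq:n2}, because $T$ is independent of $X$.

For item 3, write $\Lambda=\Lambda_\sM$ and $\Lambda'=\Lambda_{\sM'}$, and put $Z=(T,V_{\Lambda+\Lambda'})$. We have $|\Lambda||\Lambda'|=|\Lambda\cap\Lambda'||\Lambda+\Lambda'|$. Applying \eqref{eq:sub} to $V$ and to each $Y_j$ therefore gives
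\[
I(V_\Lambda;V_{\Lambda'}|V_{\Lambda+\Lambda'})\leq\delta(\Lambda)+\delta(\Lambda')-\delta(\Lambda\cap\Lambda')-\delta(\Lambda+\Lambda').
\]
By \eqref{eq:n2}, $\delta\geq-\gamma$ on every subgroup. By \eqref{eq:n1}, the right side is then at most $n(R_\sM+R_{\sM'})$. The left side equals $I(W_\sM;W_{\sM'}|Z)$, because $T$ is independent of $V$.\qed

\subsection{Proof of Lemma \ref{lem:red}}\label{ap:red}

We first show that, for an edge between two lists, one endpoint almost determines the other.

\begin{Lemma}\label{lem:orient}
Given $d,\Delta\geq1$ and $C,\eta'>0$, there is $\sigma$ with the following property. Suppose that every set $\sU$ of at most $\sigma$ vertices of a graph spans at most $d|\sU|$ edges. Let $\sS$ and $\sS'$ be sets of at most $\Delta$ vertices which are functions of $W$ and $W'$, respectively. Let $I(W;W'|Z)\leq C$.

Then there are sets $\mathsf O_z(u)$, each of at most $2d$ vertices, such that with probability at least $1-\eta'$, every edge $uu'$ with $u\in\sS$ and $u'\in\sS'$ has $u'\in\mathsf O_Z(u)$ or $u\in\mathsf O_Z(u')$.
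\end{Lemma}

\begin{proof}
Choose an integer $s$ so large that $\pi=2\Delta(d+1)/s<1$ and $(C+1)/\log(1/\pi)\leq\eta'$. Put $\sigma=4\Delta s^3$.

Fix $Z=z$. Start with the set $\sU_0$ of vertices that lie in $\sS\cup\sS'$ with conditional probability at least $s^{-3}$. It has at most $2\Delta s^3$ elements. As long as some vertex outside the current set has more than $2d$ neighbours in it, add that vertex. If $\sU_0$ is empty, nothing is added. Otherwise fewer than $|\sU_0|$ vertices are added, since else $2|\sU_0|\leq\sigma$ vertices would span more than $2d|\sU_0|$ edges. Call the final set $\sU$.

Every nonempty subset of $\sU$ has a vertex with at most $2d$ neighbours in that subset. Removing such vertices one at a time orients the edges inside $\sU$ with out-degrees at most $2d$. For $u\in\sU$, let $\mathsf O_z(u)$ be the set of its out-neighbours. For $u\notin\sU$, let it be the set of neighbours of $u$ in $\sU$. Every edge that meets $\sU$ now satisfies the conclusion.

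It remains to bound the probability of the event $\mathcal E$ that an edge joins $\sS\setminus\sU$ to $\sS'\setminus\sU$. Suppose first that $W$ and $W'$ are independent given $z$, and let $\pi_z$ be the probability of $\mathcal E$. Draw $s$ independent copies of each of these two sets. Two given copies intersect with probability at most $\Delta s^{-3}$. So all $2s$ copies are disjoint except with probability at most $2\Delta/s$. When they are disjoint, different pairs of copies are joined by different edges, and their union spans at most $2ds\Delta$ edges. Thus $s^2\pi_z\leq2ds\Delta+s^2\cdot2\Delta/s$, that is, $\pi_z\leq\pi$.

Under the true law, data processing gives $P(\mathcal E)\log(1/\pi)\leq I(W;W'|Z)+1$. Hence $P(\mathcal E)\leq\eta'$.
\end{proof}

\noindent\textbf{Step 1: Parameters.} With $d$ from Lemma \ref{lem:graph}, put
\[
\eta=\epsilon/12,\qquad J=\lceil2^{l+2}l^2/\eta\rceil,\qquad\Delta=l2^l(2^{l+2}d)^J.
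\]
Choose $K$ so large that
\[
K\geq2\log\Delta,\qquad\frac{K}{(K-\log\Delta)(1-3\eta)}\leq1+\epsilon,\qquad\frac{4(1+\epsilon)}{K}\leq\epsilon.
\]
Take $\sigma$ from Lemma \ref{lem:orient}, with $C=2bl^2K$ and $\eta'=4^{-l}\eta$. None of these numbers depends on $n$ or on the graph.

Approximate $(R,0)$ by a vector $(R',D')$ to which Lemma \ref{lem:nec} applies, with $R'_\sM\leq R_\sM+1$ for all $\sM$, $R'_\sL\leq l^2K$, and $\sum_\sN D'_\sN\leq\eta$.

\medskip\noindent\textbf{Step 2: Lists.} Let $\sS_0(\sM)$ consist of the vertices output by the decoders $\sN\subseteq\sM$ with $|\sN|\leq k$. It has at most $l2^l$ elements. Given the lists $\sS_j$, apply Lemma \ref{lem:orient} to each pair $\sM\neq\sM'$, with the variable $Z$ from Lemma \ref{lem:nec}. To form $\sS_{j+1}(\sM)$, add to $\sS_j(\sM)$ the sets $\mathsf O_Z(u)$ for all $u\in\sS_j(\sM)$ and all $\sM'$.

One round multiplies the size of a list by at most $1+2^{l+1}d$. So, for $j\leq J$, the list $\sS_j(\sM)$ has at most $\Delta$ elements. It is a function of $W_\sM$, because each $Z$ used is a function of $W_\sM$. Let $\sF_j(\sM)$ be the set of its marked vertices.

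\medskip\noindent\textbf{Step 3: The price of a marked vertex.} Write $\sF=\sF_j(\sM)$. The weights $\Delta^{-|\sA|}$ of the subsets $\sA$ of a list sum to at most $(1+1/\Delta)^\Delta\leq e$. Hence $H(\sF|W_\sM)\leq\E|\sF|\log\Delta+\log e$. Also $H(X|W_\sM,\sF)\leq K(|\sV|-\E|\sF|)$. Since $H(X)\geq K|\sV|-1$, we get
\begin{equation}\label{eq:price}
(K-\log\Delta)\,\E|\sF_j(\sM)|\leq I(X;W_\sM)+1+\log e\leq R_\sM+4.
\end{equation}

\noindent\textbf{Step 4: A stable round.} By \eqref{eq:price}, $\sum_\sM\E|\sF_j(\sM)|\leq2^{l+2}l^2$ for all $j\leq J$. The sets $\sF_j(\sM)$ increase with $j$. So some $j<J$ has $\sum_\sM\E|\sF_{j+1}(\sM)\setminus\sF_j(\sM)|\leq\eta$. With probability at least $1-3\eta$, all of the following hold:
\begin{itemize}
\item every decoder with $|\sN|\leq k$ outputs a marked clique;
\item the conclusion of Lemma \ref{lem:orient} holds for all pairs of lists $\sS_j$;
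\item $\sF_{j+1}(\sM)=\sF_j(\sM)$ for all $\sM$.
\end{itemize}
Condition on this event. Put $\sF(\sM)=\sF_j(\sM)$, label each vertex by its part, and let $v(\sN,i)$ be the outputs of decoder $\sN$. Condition (C1) holds.

Suppose that two outputs $u,u'$ of one decoder are incomparable. Then there are $\sM,\sM'$ with $u\in\sF(\sM)\setminus\sF(\sM')$ and $u'\in\sF(\sM')\setminus\sF(\sM)$. The vertices $u,u'$ are adjacent, so by symmetry we may assume $u'\in\mathsf O_Z(u)\subseteq\sS_{j+1}(\sM)$. As $u'$ is marked, it lies in $\sF_{j+1}(\sM)=\sF(\sM)$. This is a contradiction, and (C2) follows.

Finally, conditioning multiplies the expectations in \eqref{eq:price} by at most $1/(1-3\eta)$. By the choice of $K$, we may take $r_i=(1+\epsilon)R_i/K+\epsilon$.\qed

\subsection{Proof of Lemma \ref{lem:chain}}\label{ap:chain}

Let $\rho$ be the cost. If $\sM$ is the set of values of $h$ independent uniform labels, chosen independently of the system, then
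\begin{equation}\label{eq:sample}
\E|\sF(\sM)|\leq h\rho.
\end{equation}

\noindent\textbf{Step 1: Pairs.} Let $\sN=\{i,i'\}$ with $i\neq i'$. We claim that $|\sF(\{i\})|+|\sF(\{i'\})|+|\sF(\sN)|\geq5$. This is clear if $|\sF(\sN)|\geq3$. Otherwise (C1) gives $v(\{i\},i)=v(\sN,i)$ and $v(\{i'\},i')=v(\sN,i')$. By (C2), one of $\sF(\{i\})$ and $\sF(\{i'\})$ then contains both points. Averaging the claim gives $4\rho\geq5$.

Assign to each pair $\sN$ the upper one, $u$, of its two points. All points below $u$ lie in $\sF(\sN)$. So at most $|\sF(\sN)|-1$ pairs are assigned to $u$. Hence $\sum_\sN1/(|\sF(\sN)|-1)\leq|\sF(\sL)|$, where the sum is over pairs. By Jensen's inequality, $\binom l2/(2\rho-1)\leq l\rho$. Thus $2\rho(2\rho-1)\geq l-1$, which implies $\rho\geq\sqrt l/2$.

\medskip\noindent\textbf{Step 2: Fibres.} Let $\bi=(i_1,\dots,i_k)$ be uniform on $\sL^k$ and independent of the system. Let $\sN(\bi)$ be its set of values, and put $v_s=v(\sN(\bi),i_s)$. For $\sJ\subseteq[1,k]$ and $r\notin\sJ$, say that $r$ \emph{dominates} $\sJ$ if $v_s\preceq v_r$ for all $s\in\sJ$. By (C2), every nonempty set of positions has a member that dominates the others.

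Let $\Omega$ be an event determined by the system and $\bi$. Fix a realization of the system, the labels $i_s$ for $s\notin\sJ$, and a point $u$. The corresponding \emph{$(\sJ,r)$-fibre} of $\Omega$ is the set of $\bi_\sJ\in\sL^\sJ$ for which $\Omega$ occurs, $v_r=u$, and $r$ dominates $\sJ$. Its \emph{density} is its size divided by $l^{|\sJ|}$. We call $\Omega$ \emph{$(j,p)$-thin} if all its fibres with $|\sJ|=j$ have density at most $p$. Every event is $(0,1)$-thin.

If $\Omega$ is $(k-1,p)$-thin, then
\begin{equation}\label{eq:top}
P(\Omega)\leq k\rho p.
\end{equation}
Indeed, fix the system. Each $\bi$ has a position $r$ that dominates all others. The point $v_r$ lies in $\sF(\sL)$ and determines $i_r$. So each of the at most $k|\sF(\sL)|$ pairs $(r,v_r)$ accounts for probability at most $p/l$. Taking expectations gives \eqref{eq:top}.

\medskip\noindent\textbf{Step 3: Squaring the density.} Let $\xi\geq2^{-0}\cdot2^{6k}\rho/l$ and $\tau=\max(\xi,\xi^2)$. Suppose that $1\leq j\leq k-1$, that $\Omega$ is $(j-1,p)$-thin, and that $\xi p\leq1$. We claim that $\Omega$ becomes $(j,\tau p^2)$-thin after removing an event of probability at most
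\begin{equation}\label{eq:loss}
\binom kj\,2^{j+2}k^3\,2^{-6k}.
\end{equation}

Fix $(\sJ,r)$ with $|\sJ|=j$. Call a $(\sJ,r)$-fibre \emph{large} if its density $\phi$ exceeds $\tau p^2$. Let $m=\lceil1/(\xi p)\rceil$, so that $m\leq2/(\xi p)$. For a large fibre, $m\phi\geq p$ and $m^2\phi\geq1$.

For each $s\in\sJ$, draw $m$ independent uniform labels. Choosing one of them for each $s$ gives a grid of $m^j$ tuples. Let $S$ count the tuples of the grid that lie in a given large fibre, so $\E S=m^j\phi$. At most $m^{2j-e}$ ordered pairs of grid tuples use the same draw in a specified set of $e$ positions and different draws elsewhere. Given that the first tuple lies in the fibre, the second does so with probability:
\begin{itemize}
\item $\phi$, if $e=0$;
\item at most $p$, if $e=1$, since fixing $i_s$ leaves a subset of a $(\sJ\setminus\{s\},r)$-fibre;
\item at most $1$, if $e\geq2$.
\end{itemize}
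Therefore
\[
\frac{\E S^2}{(\E S)^2}\leq1+\frac{jp}{m\phi}+\frac{2^j}{m^2\phi}\leq2^{j+1}.
\]
So the grid meets the fibre with probability at least $2^{-j-1}$.

Let $\sM$ consist of the drawn labels and the labels $i_s$, $s\notin\sJ$. If the grid meets a fibre with point $u$, then $u\in\sF(\sM)$ by (C1). Consequently $\sF(\sM)$ contains every point below $u$. In particular it contains the points $v_s$, $s\in\sJ$, of \emph{every} member of that fibre.

Now fix the system and the labels outside $\sJ$. Let $\nu$ be the density of the union of the large fibres. For each member of this union, choose $s\in\sJ$ dominating $\sJ\setminus\{s\}$, and record the point $w=v_s$. A pair $(s,w)$ determines $i_s$ and confines the remaining labels to a $(\sJ\setminus\{s\},s)$-fibre. It thus accounts for density at most $p/l$. Hence at least $\nu l/(jp)$ distinct points are recorded. Each of them lies in $\sF(\sM)$ with probability at least $2^{-j-1}$.

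Average over the system and the labels outside $\sJ$. The set $\sM$ then comes from $jm+k-j\leq km$ independent uniform labels. By \eqref{eq:sample},
\[
\frac{l\,\E\nu}{2^{j+1}jp}\leq km\rho,\qquad\text{so}\qquad\E\nu\leq\frac{2^{j+2}k^2\rho}{l\xi}\leq2^{j+2}k^2\,2^{-6k}.
\]
Removing the large fibres for all $(\sJ,r)$ proves the claim. The sum of \eqref{eq:loss} over all $j$ is at most $4k^33^k2^{-6k}\leq1/4$.

\medskip\noindent\textbf{Step 4: The bound for general $k$.} Take $\xi=2^{6k}\rho/l$. If $\xi\geq1$, then $\rho\geq2^{-6k}l$ and we are done. Otherwise $\tau=\xi$. Start from the whole space, which is $(0,1)$-thin, and apply Step 3 for $j=1,\dots,k-1$. We obtain a $(k-1,\xi^{2^{k-1}-1})$-thin event of probability at least $3/4$. By \eqref{eq:top},
\[
\frac34\leq k\,2^{-6k}\,l\,\xi^{2^{k-1}}.
\]
Thus $\xi^{2^{k-1}}\geq1/l$, which says that $\rho\geq2^{-6k}l^{1-2^{1-k}}$.

\medskip\noindent\textbf{Step 5: The bound for $k=2\lceil\log\log l\rceil$.} Let $g=k/2\geq2$, and suppose that $\rho<2^{-26}l/k$. Let $\Omega$ be the event $|\sF(\sN(\bi))|\leq2k\rho$. By \eqref{eq:sample} and Markov's inequality, $P(\Omega)\geq1/2$.

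Consider a nonempty fibre of $\Omega$ with point $u$. At most $2k\rho$ points lie below $u$, since they all belong to $\sF(\sN(\bi))$ for any one member of the fibre. Each label $i_s$, $s\in\sJ$, of any member is the label of such a point. As $2k\rho/l\leq2^{-25}$, the event $\Omega$ is $(g,p_g)$-thin with $p_g=2^{-25g}$.

Take $\xi=2^{6k}$, so that $\tau=2^{24g}$ and $\tau p_g=2^{-g}$. Apply Step 3 for $j=g+1,\dots,k-1$, with $p_j=\tau p_{j-1}^2$. Then $\tau p_j=(\tau p_{j-1})^2$, and the condition $\xi p_{j-1}\leq1$ holds at each step. We obtain a $(k-1,p_{k-1})$-thin event of probability at least $1/4$, where
\[
p_{k-1}\leq2^{-g2^{g-1}}\leq2^{-2^g}\leq1/l.
\]
Now \eqref{eq:top} gives $1/4\leq k\rho/l<2^{-26}$, a contradiction.\qed

\section{Proofs for Section \ref{sec:limit}}

\subsection{Proof of Lemma \ref{lem:tree}}\label{ap:tree}

Take a code of length $n$ which attains $(R,D)$ within $\epsilon$, and put $E_i=e_i(X^n)$. Let $T$ be an independent uniform position, and let $Q=(T,X^{T-1})$ and $X=X_T$. Then $Q$ is independent of $X$. For all $\sA,\sB\subseteq\sL$, the chain rule gives
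\begin{equation}\label{eq:single}
I(X;E_\sB|E_\sA,Q)=\frac1nI(X^n;E_\sB|E_\sA)\leq R_\sB+l\epsilon.
\end{equation}

We define one layer $U_a$ for each node. Order the nodes so that ancestors come first, and write $\sA(a)$ for the set of proper ancestors of $a$. The root layer is $Q$. Given $X$ and all earlier layers, draw $U_a$ from a law that depends only on $(X,U_{\sA(a)})$. This law is the conditional law of $E_{\sB_a}$ given $X$, $Q$ and the tuples $E_{\sB_{a'}}$ of the non-root ancestors $a'$. Along any path from the root, the layers then have the same joint law with $X$ as $Q$ and the corresponding descriptions. Put
\[
c_a=H(U_a|X,U_{\sA(a)}),\qquad I_a=I(X;U_a|U_{\sA(a)}),\qquad\rho_{i,a}=s_{a,i}I_a.
\]
At the root, $I_a=0$ and no bin index is sent. At every other node, $I_a\leq R_{\sB_a}+l\epsilon$ by \eqref{eq:single}.

Let $\sA_\sN$ consist of the root and the nodes reached by $\sN$. It increases with $\sN$ and is closed under taking ancestors. The entropy of $U_a$ given $X$ and all earlier layers is $c_a$. So the chain rule gives \eqref{eq:ssc1}. For $\sA\subseteq\sA_\sN$, it also gives
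\[
H(U_{\sA_\sN}|U_\sA)\leq\sum_{a\in\sA_\sN\setminus\sA}H(U_a|U_{\sA(a)})=\sum_{a\in\sA_\sN\setminus\sA}(c_a+I_a).
\]
This implies \eqref{eq:ssc2}, because the shares of $\sN$ sum to at least one at every non-root node of $\sA_\sN$.

If the tree serves $\sN$, then decoder $\sN$ knows a path whose layers contain a copy of $(Q,E_\sN)$. It outputs the $T$th letter of the original reconstruction, and has distortion at most $D_\sN+\epsilon$. The rate of description $i$ is $\sum_as_{a,i}I_a$. Letting $\epsilon\to0$ completes the proof.\qed

\end{document}
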